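\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\K{\mathsf{K}}
\def\OO{\mathcal{O}}
\def\gr{\mathrm{gr}}
\def\eps{\varepsilon}

\title{A short proof of the generic non-persistence of Hamiltonian identity cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gavrilov, Movasati and Nakai proved that, for a generic perturbation of a generic plane Hamiltonian foliation, the $k$-th Poincar\'e-Pontryagin-Melnikov function does not vanish on the $k$-th term of the lower central series of the fundamental group of a leaf. We give an elementary proof. The conclusion holds for all $k$ as soon as two periods of the perturbation are linearly independent, and this condition is checked by computing two residues. We also include a short proof of the $\pi_1$ de Rham theorem, on which the original argument was based.
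\end{abstract}

\section{Introduction}

Let $f$ be a polynomial of degree $n+1$ on $\C^2$, $n\geq 2$. Every non-contractible loop $\delta$ in a regular fiber of $f$ is an \emph{identity cycle} of the foliation $df=0$, that is, its holonomy is trivial. A generic polynomial foliation is expected to have no such cycles. For $n>2$, Ilyashenko and Pyartli \cite{IP} showed that any given Hamiltonian identity cycle is destroyed by some perturbation of degree $n$. One may ask for more, namely that the first possible term of the perturbed holonomy should already be non-zero.

To be precise, let $\omega$ be a polynomial one-form of degree at most $n$, and let
$$
h_\delta^\eps(t)=t+\eps M_1^\delta(t)+\eps^2M_2^\delta(t)+\cdots
$$
be the holonomy of $df+\eps\omega=0$ along $\delta$. If $\delta$ lies in the $k$-th term $F^k$ of the lower central series of the fundamental group of the fiber, the first Poincar\'e-Pontryagin-Melnikov function which can be non-zero is $M_k^\delta$. The main result of Gavrilov, Movasati and Nakai \cite[Theorem 6]{GMN} says that, for $(f,\omega)$ in a dense open set and for every $k$, there is $\delta\in F^k$ with $M_k^\delta\not\equiv0$.

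Their proof starts from the representation of $M_k$ as an iterated integral \cite{G}. A refined $\pi_1$ de Rham theorem, deduced from Ree's theorem on shuffles \cite{Ree}, reduces the question to the non-vanishing of a scalar product in a free associative algebra. This product is then evaluated, by recursion on $k$, from the Picard-Fuchs system of a homogeneous polynomial. We know of no other proof in the literature.

The proof given here (Theorem \ref{main}) needs no iterated integrals, free Lie algebras or Picard-Fuchs equations. It has two steps.
\begin{description}
\item[(i)] The Melnikov function of a commutator is a Wronskian. A non-zero function cannot be proportional to each of two independent functions. Hence, if two periods $\int_\alpha\omega$ and $\int_\beta\omega$ are linearly independent, a loop with $M_k\not\equiv0$ yields a loop with $M_{k+1}\not\equiv0$ by taking its commutator with $\alpha$ or with $\beta$.
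\item[(ii)] The existence of two independent periods is a generic property. It is enough to find one example, and $f=x(x-1)y$, $\omega=(x+y)y\,dx$ serves for all $n$.
\end{description}
The condition in (ii) does not involve $k$, so it is evident that one open set works for all $k$.

The Wronskian formula in (i) is known, although we prove it again. It appears in the work of Marde\v{s}i\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera \cite[Proposition 3.4]{MNOP1}, who also treat holonomy maps as substitution operators in \cite{MNOP3}. The commutator of two vanishing cycles was studied earlier by Movasati and Nakai \cite{MN}. The induction in (i) is an infinitesimal analogue of the classical fact that a group of parabolic germs is either abelian or non-solvable \cite[Theorem 6.10]{IY}. That fact is applied in \cite{MNOP2} to special deformations of a product of four lines, whose periods are residues, as in our example. What we add is the observation that \cite[Theorem 6]{GMN} reduces to the independence of two periods, and the verification (ii).

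In \S\ref{comm} we record the one algebraic identity that is used. In \S\ref{derham} we derive from it the $\pi_1$ de Rham theorem \cite[Theorem 1]{GMN}, which is of independent interest and goes back to Chen, see \cite{Hain}. The ingredients of that section are classical. The main theorem is proved in \S\ref{nonpers}, which does not depend on \S\ref{derham}.

\section{Leading terms of commutators}\label{comm}

For a group $F$ we write $(\alpha,\beta)=\alpha\beta\alpha^{-1}\beta^{-1}$ and
$$
F^1=F,\qquad F^{k+1}=(F,F^k),\qquad \gr^kF=F^k/F^{k+1}.
$$
Let $E$ be an associative algebra with unit, with the bracket $[a,b]=ab-ba$. The following observation goes back to Magnus \cite{Mag}.

\begin{lem}\label{lead}
Let $\rho(\delta)=1+\eps\rho_1(\delta)+\eps^2\rho_2(\delta)+\cdots$ be a homomorphism from $F$ to the group of units of $E[[\eps]]$. For every $k\geq1$, the coefficients $\rho_1,\dots,\rho_{k-1}$ vanish on $F^k$, the coefficient $\rho_k$ induces an additive map $\gr^kF\to E$, and
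$$
\rho_{k+1}\big((\gamma,\delta)\big)=[\rho_1(\gamma),\rho_k(\delta)]\qquad\text{for }\gamma\in F,\ \delta\in F^k .
$$
\end{lem}

\begin{proof}
The series $1+O(\eps^k)$ form a group, on which the coefficient of $\eps^k$ is additive. If $a=1+\eps a_1+\cdots$ and $b=1+\eps^kb_k+\cdots$, then
$$
aba^{-1}b^{-1}=1+[a-1,b-1]\,a^{-1}b^{-1}=1+\eps^{k+1}[a_1,b_k]+O(\eps^{k+2}).
$$
All three assertions follow by induction on $k$.
\end{proof}

\section{The $\pi_1$ de Rham theorem}\label{derham}

Let $F$ be the free group on $x_1,\dots,x_m$, and let $A=\bigoplus A^k$ be the free associative algebra on the same letters over a field $\K$ of characteristic zero. We denote by $\langle\cdot,\cdot\rangle$ the bilinear form on $A$ for which the words are orthonormal. The spaces of Lie elements are $L^1=A^1$ and $L^{k+1}=[L^1,L^k]$.

For a word $w$ of length $|w|$ and a set $J$ of positions, let $w_J$ be the corresponding subword. The shuffle product $u*v$ of two words is defined by letting $\langle w,u*v\rangle$ be the number of sets $J$ with $w_J=u$ and $w_{J^c}=v$. Let $S^k\subset A^k$ be the span of the products $u*v$ with $u,v$ non-empty and $|u|+|v|=k$.

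An \emph{iterated integral} is a map $F\times A\to\K$, $(\delta,\omega)\mapsto\int_\delta\omega$, linear in $\omega$, such that $\int_\delta1=1$, the number $\int_1\omega$ is the constant term of $\omega$, and for all words
$$
\int_{\alpha\beta}w=\sum_{uv=w}\int_\alpha u\int_\beta v,\qquad
\int_\delta u*v=\int_\delta u\int_\delta v .
$$
In \cite{GMN} the coefficients of $A$ may lie in a subfield of $\K$. That case follows by extension of scalars, because $L^k$ and $S^k$ are spanned by polynomials with integer coefficients.

\begin{theo}[{\cite[Theorem 1]{GMN}}]\label{dR}
Suppose that the matrix $(\int_{x_i}x_j)$ is invertible, and let $k\geq1$.
\begin{description}
\item[(a)] Integration is a non-degenerate pairing of $\gr^kF\otimes_\Z\K$ with $L^k$. Every non-zero class in $\gr^kF$ pairs non-trivially with some element of $L^k$.
\item[(b)] An element $\omega\in A^k$ has zero integral along every $\delta\in F^k$ if and only if $\omega\in S^k$.
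\end{description}
\end{theo}

For (a) we use, as in \cite{GMN}, the Magnus-Witt theorem: \emph{$\gr^kF$ is a free abelian group of rank $\dim L^k$} \cite[Part I, Chapter IV]{Serre}. For (b) we do not assume Ree's theorem. We use instead an identity for the Dynkin operator, which we take from the argument of von Waldenfels presented in \cite[Chapter 1]{Reu} and prove below.

\begin{proof}[Proof of Theorem \ref{dR}]
The series $\rho(\delta)=\sum_w\eps^{|w|}(\int_\delta w)\,w$ defines a homomorphism as in Lemma \ref{lead}, with $E=A$, and
$$
\int_\delta\omega=\langle\rho_k(\delta),\omega\rangle\qquad\text{for }\omega\in A^k .
$$
By hypothesis $\rho_1(F)$ spans $L^1$. By Lemma \ref{lead} and induction, the span of $\rho_k(F^k)$ is exactly $L^k$. Comparing dimensions, we see that $\rho_k:\gr^kF\otimes\K\to L^k$ is an isomorphism. The form $\langle\cdot,\cdot\rangle$ is non-degenerate on $L^k$, since a basis with rational coefficients has a positive definite Gram matrix. As $\gr^kF$ has no torsion, this proves (a).

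Part (b) now amounts to $L^k=(S^k)^\perp$ in $A^k$. If $\delta\in F^k$ and $0<|u|<k$, then $\int_\delta u=0$ by Lemma \ref{lead}, so $\int_\delta u*v=0$. Thus $L^k\subset(S^k)^\perp$.

For the converse, define Lie elements $r(w)$ by $r(a)=a$ and $r(av)=[a,r(v)]$, where $a$ is a letter and $v$ is a non-empty word. We claim that
\begin{equation}\label{dynkin}
|w|\,w=\sum_{J\neq\emptyset}r(w_J)\,w_{J^c}.
\end{equation}
Write $w=av$. The set consisting of the first position alone contributes $av$. A non-empty set $J$ of positions in $v$, taken without and with the first position, contributes
$$
r(v_J)\,a\,v_{J^c}+[a,r(v_J)]\,v_{J^c}=a\,r(v_J)\,v_{J^c}.
$$
So (\ref{dynkin}) follows by induction on $|w|$. By linearity, every $P\in A^k$ satisfies
$$
kP=\sum_{u\neq1,\ v}\langle P,u*v\rangle\,r(u)\,v .
$$
If $P$ is orthogonal to $S^k$, only the terms with $v=1$ remain, and so $P\in L^k$.
\end{proof}

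\section{Non-persistence of Hamiltonian identity cycles}\label{nonpers}

Let $V_n$ be the vector space of pairs $(f,\omega)$, where $f\in\C[x,y]$ has degree at most $n+1$ and $\omega=P\,dx+Q\,dy$ with $\deg P,\deg Q\leq n$. Given a regular value $t_0$ of $f$, we put $F=\pi_1(f^{-1}(t_0),p)$ and parametrize a cross-section through $p$ by $t=f$. Let $\OO$ be the ring of germs of holomorphic functions at $t_0$.

Each $\delta\in F$ extends to a continuous family of loops $\delta(t)\subset f^{-1}(t)$, and has a \emph{period}
$$
I_\delta(t)=\int_{\delta(t)}\omega\ \in\OO .
$$
The holonomy of $df+\eps\omega=0$ along $\delta$ is a holomorphic germ
$$
h_\delta^\eps(t)=t+\sum_{j\geq1}\eps^jM_j^\delta(t),\qquad M_j^\delta\in\OO .
$$
It depends only on the homotopy class of $\delta$, and $h^\eps_{\alpha\beta}=h^\eps_\beta\circ h^\eps_\alpha$. Integrating $df=-\eps\omega$ along the lift of $\delta(t)$ to a perturbed leaf gives the Poincar\'e-Pontryagin formula $M_1^\delta=-I_\delta$.

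\begin{theo}[{\cite[Theorem 6]{GMN}}]\label{main}
Let $n\geq2$. There is a dense open set $U\subset V_n$ such that every $(f,\omega)\in U$ has a regular value $t_0$ with the following property. For every $k\geq1$ there is a loop $\delta\in F^k$, with non-zero class in $\gr^kF$, such that $M_k^\delta\not\equiv0$. Moreover, the classes in $\gr^kF$ on which $M_k$ vanishes identically form a subgroup of infinite index.
\end{theo}

The assumption $n\geq2$ is implicit in \cite{GMN}: for $n=1$ the generic fiber is a cylinder and $F^2$ is trivial. The theorem is the combination of the next two propositions.

\begin{prop}\label{two}
Suppose that there are $\alpha,\beta\in F$ whose periods $I_\alpha,I_\beta$ are linearly independent over $\C$. Then the conclusions of Theorem \ref{main} hold for $(f,\omega)$ and $t_0$.
\end{prop}

\begin{proof}
Let $\partial=d/dt$, and let $\rho(\delta)$ be the substitution $u\mapsto u\circ h_\delta^\eps$ on $\OO[[\eps]]$. By Taylor's formula,
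\begin{equation}\label{taylor}
\rho(\delta)=\sum_{j\geq0}\frac{(h_\delta^\eps(t)-t)^j}{j!}\,\partial^j .
\end{equation}
Since $\rho(\alpha\beta)=\rho(\alpha)\rho(\beta)$ for all loops, Lemma \ref{lead} applies with $E=\mathrm{End}_\C(\OO)$. The operator $\rho_j(\delta)$ sends the function $t$ to $M_j^\delta$. Hence for $\delta\in F^k$ we have $M_j^\delta=0$ for $j<k$, and then (\ref{taylor}) gives $\rho_k(\delta)=M_k^\delta\,\partial$. The lemma now says that $M_k:\gr^kF\to\OO$ is well defined and additive, and that
\begin{equation}\label{wronsk}
M_{k+1}^{(\gamma,\delta)}=I_\gamma'\,M_k^\delta-I_\gamma\,(M_k^\delta)'\qquad\text{for }\gamma\in F,\ \delta\in F^k .
\end{equation}

We construct $\delta_k\in F^k$ with $M_k^{\delta_k}\not\equiv0$ by induction, starting from $\delta_1=\alpha$. Suppose that $M=M_k^{\delta_k}\not\equiv0$. The periods $I_\alpha$ and $I_\beta$ are not both constant multiples of $M$, so we can choose $\gamma\in\{\alpha,\beta\}$ with $I_\gamma/M$ non-constant. For $\delta_{k+1}=(\gamma,\delta_k)$, formula (\ref{wronsk}) gives
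$$
M_{k+1}^{\delta_{k+1}}=M^2\,(I_\gamma/M)'\not\equiv0 .
$$
Finally, $M_k$ is a homomorphism from $\gr^kF$ to the torsion-free group $\OO$ which does not vanish at $\delta_k$. So the class of $\delta_k$ is non-zero, and the kernel has infinite index.
\end{proof}

\begin{prop}\label{generic}
Let $n\geq2$. For every $(f,\omega)$ in a dense open subset of $V_n$, some regular fiber of $f$ contains two loops with a common base point and linearly independent periods.
\end{prop}

\begin{proof}
We look for loops on which the Wronskian $W=I_\alpha I_\beta'-I_\alpha'I_\beta$ is non-zero. Consider first the pair
$$
f_0=x(x-1)y,\qquad \omega_0=(x+y)y\,dx ,
$$
which belongs to $V_n$ for all $n\geq2$. On the fiber $y=t/(x(x-1))$ we have
$$
\omega_0=\Big(\frac{t}{x-1}+\frac{t^2}{x^2(x-1)^2}\Big)dx .
$$
The residues at $x=0$ and $x=1$ are $2t^2$ and $t-2t^2$. For the loops $\alpha$ and $\beta$ lying over the circles $|x|=1/2$ and $|x|=2$ we therefore get
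$$
I_\alpha=4\pi i\,t^2,\qquad I_\beta=2\pi i\,t,\qquad W=8\pi^2t^2 .
$$
As $\partial f_0/\partial y\neq0$ over these circles, the implicit function theorem lifts them to closed loops in $\{f=t\}$ for all $(f,\omega,t)$ near $(f_0,\omega_0,1)$. The periods are holomorphic in $(f,\omega,t)$, so $W\neq0$ on a neighborhood of that point.

Let $B\subset V_n\times\C$ be the set of triples $(f,\omega,t)$ for which $f=t$ defines a smooth projective curve of degree $n+1$ transverse to the line at infinity. It is the complement of a proper algebraic subset, so it is open, dense and connected. In particular it meets the neighborhood just found. Over $B$ the affine curves $\{f=t\}$ are connected, and by Ehresmann's theorem they form a locally trivial fibration. Hence $\alpha$ and $\beta$ can be continued over the universal cover $\widetilde B$, and $W$ becomes a holomorphic function on $\widetilde B$ which is not identically zero.

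The set $\{W\neq0\}$ is thus open and dense in $\widetilde B$. The projection $\widetilde B\to V_n$ is continuous and open, with dense image, so it maps this set onto a dense open set $U$. Wherever $W\neq0$, the germs $I_\alpha$ and $I_\beta$ are linearly independent. Since the fiber is connected, the two loops can be moved to a common base point without changing their periods.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
The hypothesis of Proposition \ref{two} is also necessary. If all periods are constant multiples of one germ, then (\ref{wronsk}) shows that $M_2$ vanishes on $F^2$, and by induction that $M_k$ vanishes on $F^k$ for every $k\geq2$.
\end{rem}

\begin{rem}
With heavier tools one can make $U$ explicit and Zariski open. Suppose that the fibers of $f$ are transverse to the line at infinity, that $f$ has $n^2$ distinct critical values, and that $d\omega\not\equiv0$. Ilyashenko's theorem \cite{I69} states that $I_\alpha\not\equiv0$ for every vanishing cycle $\alpha$. The vanishing cycles generate the homology of the fiber, whose genus is positive, so some vanishing cycle $\alpha$ has non-zero intersection number with some cycle $\beta$. By the Picard-Lefschetz formula, the corresponding monodromy fixes $I_\alpha$ and adds a non-zero multiple of $I_\alpha$ to $I_\beta$. The two periods are therefore independent. This is the setting of \cite{MN}.
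\end{rem}

It is shown in \cite[Example 3]{GMN} that Theorem \ref{main} does not extend to all non-zero classes in $\gr^kF$. Formula (\ref{wronsk}) exhibits the same phenomenon for $k=2$ and special $f$.

\begin{exam}
Let $f=x^3+y^3$. Its regular fiber is a torus with three punctures, near which
$$
y=\zeta x(1-tx^{-3})^{1/3},\qquad \zeta^3=-1 .
$$
Expanding in powers of $1/x$, we see that every residue of a form of degree at most two is a constant multiple of $t$. Loops $\alpha_1,\alpha_2$ around two of the punctures can be taken as part of a free basis of $F$, so $(\alpha_1,\alpha_2)$ is non-zero in $\gr^2F$. Nevertheless $M_2^{(\alpha_1,\alpha_2)}\equiv0$ for every such form, by (\ref{wronsk}). Thus the supplementary statement on cubic Hamiltonians in \cite[Theorem 7]{GMN}, which we have not used, needs a hypothesis on $f$ beyond non-degeneracy at infinity.
\end{exam}

\end{document}
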